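\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Necessary and Sufficient Condition for the Dynamical Stability\\ of Nonlinearly Charged AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coupled gravitational and electromagnetic perturbations of static, spherically symmetric black holes in nonlinear electrodynamics, for arbitrary electric and magnetic charges and $\Lambda\le0$. We reduce the potential energy of each multipole to five squares and one term that contains the Hessian of the electromagnetic energy density. With reflecting boundary conditions, the black hole is linearly stable if and only if this Hessian is non-negative outside the horizon. This removes the upper bound in the known sufficient conditions, which fails in AdS, and proves stability in causal theories. Finally, we find the exact stability threshold of the Sajadi--Riazi--Hendi black hole and exhibit an unstable member of that family with positive heat capacity.
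\end{abstract}

\maketitle

\section{Introduction}

Nonlinear electrodynamics goes back to Born and Infeld \cite{BI}. Coupled to gravity, it yields many charged black holes, some with regular or mildly singular centers \cite{ABG,Bron}. Causality restricts the admissible theories \cite{SPL,RT1}, and through them the horizon structure and thermodynamics of the solutions \cite{RT2,Guz}.

With a negative cosmological constant, charged black holes have a small/large transition of Van der Waals type \cite{CEJM,KM}. Sajadi, Riazi and Hendi \cite{SRH} constructed a nonlinearly charged AdS black hole with such a transition, and examined its dynamical stability through the quasinormal modes of a test scalar. A test field sees only the metric, however. The stability of the solution is decided by the fields that support it.

The coupled problem was treated by Moreno and Sarbach \cite{MS}, for $\Lambda=0$, one type of charge and a Lagrangian of one invariant. Let $f$ be the metric function and $v$ the angular speed of the extraordinary photon. They proved instability when $v^2<0$ somewhere outside the horizon, and stability when, besides some sign conditions,
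\begin{equation}\label{old}
0<fv^2\le3 .
\end{equation}
Sufficient conditions were also obtained for a class of solutions with a cosmological constant \cite{MCS}, and for magnetic \cite{NYS} and electric \cite{Dag} black holes in theories of both invariants. The bound (\ref{old}) is still the standard test, and stability is left open when it fails \cite{Rom}. It fails for every AdS black hole with a Maxwell limit, since $f\to\infty$ and $v\to1$ at infinity. Recently, Capuano and Longo \cite{CL} derived the quadratic action for dyonic backgrounds and used its ghost and gradient conditions to extend the instability of regular cores found in \cite{DT}. Such local conditions are necessary for stability, but they do not control low multipoles.

In this paper, we show that the local condition is also sufficient. The result covers dyonic black holes, theories of both invariants, theories without parity, and all multipoles. The new ingredient is the sum-of-squares form (\ref{V}) of the potential energy. We use Moncrief's Hamiltonian reduction \cite{Mon} in Bartnik's quasi-spherical gauge \cite{Bar}. Earlier positivity arguments of this kind for Einstein--Maxwell black holes are those of Jezierski \cite{Jez} and of Kodama and Ishibashi \cite{KI}.

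Section \ref{base} sets up the theory and its black holes, and section \ref{thermo} collects their thermal properties. In section \ref{qnm}, we derive the master equations, prove the criterion and apply it. Section \ref{concl} contains our conclusions.

\section{Basic Equations}\label{base}

We consider Einstein gravity with $\Lambda=-3/b^2\le0$, minimally coupled to a covariant theory of nonlinear electrodynamics. In $3+1$ form, the action is
\begin{equation}\label{act}
4\pi I=\int dt\,d^3x\sqrt g\left\{\frac N4\left(\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2+R-2\Lambda\right)-N\mathcal H-\mathbf D\cdot\dot{\mathbf A}+\mathbf N\cdot(\mathbf D\times\mathbf B)\right\},
\end{equation}
with $\mathrm{div}\,\mathbf D=0$ and $\mathbf B=\mathrm{curl}\,\mathbf A$. Here $N$ and $\mathbf N$ are the lapse and shift, and $\mathcal K_{ij}$ and $R$ are the extrinsic and scalar curvatures of the slices. The energy density is $\mathcal H/4\pi$, where $\mathcal H$ is a function of $\mathbf D^2$, $\mathbf B^2$ and $\mathbf D\cdot\mathbf B$ that vanishes at zero field.

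Write $\mathbf D^a=(\mathbf D,\mathbf B)$. Then $(\mathbf E,\mathbf H)_a=\partial\mathcal H/\partial\mathbf D^a=G_{ab}\mathbf D^b$ with a symmetric $2\times2$ matrix $G$. Lorentz invariance requires $\mathbf E\times\mathbf H=\mathbf D\times\mathbf B$, that is,
\begin{equation}
\det G=1 .
\end{equation}
For fields aligned with a unit vector $\mathbf n$, we define
\begin{equation}
h(x)=\mathcal H(x^a\mathbf n),\qquad e_a=\frac{\partial h}{\partial x^a}=G_{ab}x^b,\qquad K_{ab}=\frac{\partial^2h}{\partial x^a\partial x^b}.
\end{equation}
Small components perpendicular to $\mathbf n$ add $\frac12G_{ab}\mathbf D^a_\perp\cdot\mathbf D^b_\perp$ to $\mathcal H$. For doublets $x=(x_D,x_B)$ we use the notation $G[x]=G_{ab}x^ax^b$, $K[x]=K_{ab}x^ax^b$ and $\epsilon(x,\tilde x)=x_D\tilde x_B-x_B\tilde x_D$.

The black hole with charges $q=(Q,Q_m)\ne0$ has radial fields $x=q/r^2$ and
\begin{equation}\label{bg}
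ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}r+\frac{r^2}{b^2},\qquad m'=r^2h .
\end{equation}
The horizon $r_+$ is the largest zero of $f$, and it may be degenerate. From now on $h$, $e$, $G$ and $K$ are evaluated on this solution. We make one assumption:
\begin{quote}
(A) $\mathcal H$ is smooth near the fields met on $r\ge r_+$, and $G$ and $K$ have positive definite limits as $r\to\infty$.
\end{quote}
The second part holds in any theory with a Maxwell limit. Since $\det G=1$, (A) implies $G>0$ on the whole exterior. We shall often use
\begin{equation}\label{ids}
Gq=r^2e,\qquad Kq=-\tfrac12r^3e',\qquad \varrho\equiv e\cdot q=\frac{G[q]}{r^2}>0 .
\end{equation}

On a uniform aligned field, a wave with $\mathbf k\perp\mathbf n$ and $\delta\mathbf D^a\cdot\mathbf n=\varphi^a$ obeys $\omega^2G\varphi=k^2K\varphi$. The eigenvalues $v_-^2\le v_+^2$ of $G^{-1}K$ are therefore the squared angular speeds of the two photons, as shown in \cite{Guz}.

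Our example is the electric black hole of \cite{SRH}, whose theory has two couplings $\alpha,\beta>0$ and whose charge is $Q=\beta$. In units $\beta=1$, put $\gamma=1/(2\alpha)$ and $s=r^2+\gamma r+1$. We take the metric as the definition of the model, which gives
\begin{equation}\label{srh}
f=1+\frac{r^2}{b^2}-\frac r{\gamma s},\qquad h=\frac{\gamma r+2}{2\gamma rs^2},\qquad e_D=\frac{2\gamma r^4+(5+\gamma^2)r^3+3\gamma r^2+r}{2\gamma s^3}.
\end{equation}
The theory depends on a single invariant, so $\mathcal H=h(|\mathbf D|)+|\mathbf D|\,\mathbf B^2/(2e_D)+O(\mathbf B^4)$. Hence $G$ and $K$ are diagonal, $K_{BB}=G_{BB}=1/(r^2e_D)>0$, and
\begin{equation}\label{Xi}
K_{DD}=-\frac{r^3\,\Xi(r)}{4\gamma s^4},\qquad \Xi=1+4\gamma r+10r^2-4\gamma r^3-(15+\gamma^2)r^4-4\gamma r^5 .
\end{equation}
Assumption (A) holds. By Descartes' rule, $\Xi$ has exactly one positive root $r_c$, which is where the electric field has its maximum. Thus $K\ge0$ exactly on $r\ge r_c$. Writing $\Xi=(1+10r^2-15r^4)+4\gamma r(1-r^2-r^4)-\gamma^2r^4$, we see that $r_c^2<4/5$.

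\section{Thermodynamic Properties}\label{thermo}

We keep the couplings of the theory fixed. With $P=3/(8\pi b^2)$ and $S=\pi r_+^2$, the mass and temperature are
\begin{equation}\label{MT}
M=\frac{r_+}2+\frac{4\pi}3Pr_+^3+\int_{r_+}^\infty r^2h\,dr,\qquad T(r_+,q,P)=\frac{1+8\pi Pr_+^2-2r_+^2h}{4\pi r_+}.
\end{equation}
Differentiation gives the usual first law, with potentials $\int_{r_+}^\infty e_a\,dr$ and volume $4\pi r_+^3/3$.

\subsection{Specific Heats and Thermodynamic Stability}

The heat capacity at fixed pressure and charges is
\begin{equation}\label{CP}
C_P=\frac{2\pi r_+T}{\partial T/\partial r_+},\qquad 4\pi\frac{\partial T}{\partial r_+}=8\pi P-\frac1{r_+^2}-2h+\frac{4\varrho}{r_+^2}.
\end{equation}
It involves only $h$ and its first derivatives. The matrix $K$ governs the response to the charges instead:
\begin{equation}\label{hess}
\frac{\partial^2T}{\partial q^a\partial q^b}=-\frac{K_{ab}(r_+)}{2\pi r_+^3},\qquad \frac{\partial^2M}{\partial q^a\partial q^b}=\int_{r_+}^\infty\frac{K_{ab}}{r^2}\,dr .
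\end{equation}
The first relation is due to Guzm\'an \cite{Guz}, who used it to recover the light cones from the equation of state.

\subsection{Phase Transition}\label{pt}

The small/large transition is tied to the zeros of $\partial T/\partial r_+$, which move with the pressure. The region where $K\ge0$ does not depend on the pressure or the mass. We compare the two for the model (\ref{srh}).

First, $r_+>r_c$ whenever $b^2\ge18$. To see this, suppose that $r_+^2<4/5$. The condition $f(r_+)=0$ gives $\gamma s\le r_+$. Since $s\ge(2+\gamma)r_+$, we get $\gamma<1/2$ and then $s<9/4$. The condition $f'(r_+)\ge0$ reads
\begin{equation}
2r_+^2s\ge(b^2+r_+^2)(1-r_+^2).
\end{equation}
The left side is below $18/5$ and the right side is above $b^2/5$, so $b^2<18$. The range $b^2\ge18$ is $PQ^2\le1/(48\pi)\approx0.0066$. It contains the whole Van der Waals region of \cite{SRH}, whose critical pressure is $0.002669$ for $Q=1$.

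Second, $r_+<r_c$ does occur at high pressure. Take
\begin{equation}\label{ex}
\gamma=\tfrac14,\qquad b^2=\tfrac{11}{20},\qquad r_+=\tfrac12 .
\end{equation}
Then $f(r_+)=0$ and $f'(r_+)=28/121$. The function $f'=2r/b^2-(1-r^2)/(\gamma s^2)$ increases on $r<1$ and is positive on $r\ge1$, so $f'>0$ on $r\ge r_+$ and $r_+$ is the outer horizon. At the horizon $h=544/121$ and $\varrho=1384/1331$, so $4\pi\,\partial T/\partial r_+=12112/1331$. This black hole has $T>0$ and $C_P>0$, but $\Xi(1/2)>0$.

\section{Quasinormal Modes}\label{qnm}

Spherical perturbations only change $M$ and $q$, by Birkhoff's theorem for these theories (see \cite{MS}). We therefore fix a real normalized harmonic $Y$ with $\ell\ge1$. Let $\nabla$ be the derivative on the unit sphere with metric $\Omega_{AB}$, and let $Z=\hat{\mathbf r}\times\nabla Y$. We define
\begin{equation}
L=\ell(\ell+1),\qquad\lambda=L-2,\qquad\kappa=\frac{rf'}f,\qquad\Delta=L+f(\kappa-2).
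\end{equation}
By (\ref{bg}), $\Delta=\lambda+6m/r-2r^2h$, so
\begin{equation}\label{Delta}
(r\Delta)'=\lambda+4\varrho>0,\qquad\Delta(r_+)=L+r_+f'(r_+)\ge L .
\end{equation}
Hence $\Delta>0$ outside the horizon. Below, $\simeq$ means equality up to total derivatives, which do not affect the field equations.

\subsection{Quadratic Action}

We use the gauge in which the metric of the spheres is unperturbed:
\begin{gather}
g=U^2dr^2+r^2\Omega_{AB}(dx^A+c^Adr)(dx^B+c^Bdr),\qquad U=\frac{1+aY}{\sqrt f},\qquad c=c_e\nabla Y+c_oZ,\nonumber\\
N=\sqrt f\,(1+nY),\qquad N^r=\nu Y,\qquad N^A=n_e\nabla^AY+n_oZ^A .
\end{gather}
We also put $u=Lrc_e/2$. The two Gauss laws are solved by
\begin{equation}
\sqrt g\,D^{a\,r}=\sqrt\Omega\,(q^a+p^aY),\qquad\sqrt g\,D^{a\,A}=\sqrt\Omega\left(\frac{p^{a\prime}}L\nabla^AY+j^aZ^A\right).
\end{equation}
The component of $\mathbf D^a$ normal to the spheres is $(q+pY)/r^2$. To first order, the tangential component is $(\sqrt f/r)\left[(p'+2uq/r)\nabla Y/L+JZ\right]$, where $J=j+c_oq$.

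Let $\theta=2/r-\nabla\cdot c$, and let $\Sigma$ be the trace-free part of $\nabla_{(A}c_{B)}$. The scalar curvature of $g$ is
\begin{equation}\label{R}
R=\frac2{r^2}-\frac2U(\partial_r-c\cdot\nabla)\frac\theta U-\frac{\frac32\theta^2+|\Sigma|^2}{U^2}-\frac{2\nabla^2U}{r^2U}.
\end{equation}
One integration by parts gives
\begin{equation}
\sqrt f\,Ur^2R\simeq2(1+aY)+\frac{r^2\left[f(\frac12\theta^2-|\Sigma|^2)+f'\theta\right]}{1+aY}.
\end{equation}
We expand to second order, using $\delta\theta=Lc_eY$ and $\int|\Sigma|^2d\Omega=\frac12L\lambda(c_e^2+c_o^2)$. The terms $\sqrt f\sqrt g\,[\mathcal H-(R-2\Lambda)/4]$ then give the potential density $\mathcal U_g+\mathcal U_m+\frac18L\lambda r^2fc_o^2+\frac12LfG[J]$, where
\begin{align}
\mathcal U_g&=-\frac f2(1+\kappa)a^2+\frac f2(2+\kappa)au-\frac fLu^2,\label{Ug}\\
\mathcal U_m&=a\,e\cdot p+\frac{K[p]}{2r^2}+\frac f{2L}G\!\left[p'+\frac{2u}rq\right].\label{Um}
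\end{align}
The lapse perturbation $n$ multiplies the constraint $r^2\delta R=4e\cdot p$. From (\ref{R}), with $\theta_1=2(u-a)/r$,
\begin{equation}\label{dR}
r^2\delta R=2\Delta a-r^2\left[2f\theta_1'+\left(f'+\frac{6f}r\right)\theta_1\right].
\end{equation}

In an orthonormal frame, $N\mathcal K_{ij}$ has radial component $k_rY$, mixed components $\frac12r\sqrt f\,(k_e\nabla Y+k_oZ)$ and angular trace $-\tau Y$, with
\begin{equation}
k_r=\dot a-\nu'+\frac{\kappa\nu}{2r},\qquad k_e=\dot c_e-n_e'-\frac\nu{r^2f},\qquad k_o=\dot c_o-n_o',\qquad\tau=\frac{2\nu}r-Ln_e .
\end{equation}
Its angular trace-free part is that of $-\nabla_{(A}N_{B)}$. The gravitational kinetic term is therefore
\begin{equation}\label{Lk}
\mathcal L_k=\frac{Lr^4}8(k_e^2+k_o^2)+\frac{L\lambda r^2}{8f}(n_e^2+n_o^2)+\frac{r^2}{8f}\,\tau(4k_r-\tau).
\end{equation}
Finally, take $\delta A=A_rY\,dr+A_oZ$, so that $p_B=-LA_o$ and $j_B=-A_r$. The last two terms of (\ref{act}) give
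\begin{equation}\label{LA}
\mathcal L_A\simeq\epsilon(j,\dot p)+Ln_e\,\epsilon(j,q)+n_o\,\epsilon(q,p')\simeq\epsilon(J,\dot p+Ln_eq)+k_o\,\epsilon(q,p).
\end{equation}

\subsection{Master Equations}

We replace $a$ and $p$ by $y$ and $\varphi$, and introduce three abbreviations:
\begin{gather}
a=u+\frac{\Delta y}f,\qquad p=\varphi+4yq,\\
w=\frac{2(e\cdot\varphi-\lambda y)}\Delta,\qquad\eta=w-2ry',\qquad\Phi=\varphi'+\frac{2w}rq .\label{abbr}
\end{gather}
Up to normalization, $ry$ is the Zerilli--Moncrief variable. By (\ref{dR}) and (\ref{Delta}),
\[
r^2\delta R-4e\cdot p=2\Delta u+4(r\Delta y)'+\frac{2L\Delta y}f-4e\cdot p=2\Delta\left(u-\eta+\frac{Ly}f\right).
\]
The constraint is thus solved algebraically:
\begin{equation}\label{sol}
u=\eta-\frac{Ly}f,\qquad a=\eta+(\kappa-2)y,\qquad p'+\frac{2u}rq=\Phi-\frac{2Ly}{rf}q .
\end{equation}

\emph{Potential terms.} Let $\Theta=\lambda+\kappa\Delta/2$. Substituting (\ref{sol}) in (\ref{Ug}), we find
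\begin{equation}\label{Ug2}
\mathcal U_g=\frac{\lambda f}{2L}\eta^2-\Theta\eta y+C_gy^2,\qquad C_g=-\frac Lf-\frac L2(\kappa^2-4)-\frac f2(\kappa+1)(\kappa-2)^2 .
\end{equation}
By (\ref{ids}), the three terms of (\ref{Um}) are
\begin{align*}
a\,e\cdot p&=[\eta+(\kappa-2)y]\,(e\cdot\varphi+4\varrho y),\\
\frac{K[p]}{2r^2}&=\frac{K[\varphi]}{2r^2}-2ry\,e'\cdot\varphi-4r\varrho'y^2,\\
\frac f{2L}G\!\left[\Phi-\frac{2Ly}{rf}q\right]&=\frac f{2L}G[\Phi]-2ry\,e\cdot\varphi'-4\varrho wy+\frac{2L\varrho}fy^2 .
\end{align*}
We add them and integrate $-2ry(e\cdot\varphi)'-4r\varrho'y^2$ by parts. Using $2ry'=w-\eta$ and $e\cdot\varphi=\Delta w/2+\lambda y$, we obtain
\begin{equation}\label{Um2}
\mathcal U_m\simeq\frac{K[\varphi]}{2r^2}+\frac f{2L}G[\Phi]+\frac\Delta2w^2+\Theta wy+C_my^2,\qquad C_m=\lambda\kappa+\varrho\left(4\kappa-4+\frac{2L}f\right).
\end{equation}
Equation (\ref{Delta}) is equivalent to $fr\kappa'=4\varrho-2-f(\kappa+1)(\kappa-2)$. Hence
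\[
(r\Theta)'=\lambda+\frac\kappa2(\lambda+4\varrho)+\left[\frac{2\varrho-1}f-\frac{(\kappa+1)(\kappa-2)}2\right]\left[L+f(\kappa-2)\right]=C_g+C_m .
\]
The indefinite terms in (\ref{Ug2}) and (\ref{Um2}) therefore add up to $\Theta(w-\eta)y+(r\Theta)'y^2=(r\Theta y^2)'$, and
\begin{equation}\label{key}
2L(\mathcal U_g+\mathcal U_m)\simeq\lambda f\eta^2+fG[\Phi]+L\Delta w^2+\frac L{r^2}K[\varphi].
\end{equation}

\emph{Kinetic terms.} A change of time coordinate $\xi^tY$ leaves $g$ and $p$ unchanged and shifts $n_e$ by $-f\xi^t/r^2$. We use it to set $n_e=-4\dot y/L$. For $\ell\ge2$, our gauge conditions now determine all gauge parameters algebraically, so no field equation is lost by imposing them in the action \cite{MST}. We have $\dot p+Ln_eq=\dot\varphi$ and $\nu=r\tau/2-2r\dot y$, and (\ref{sol}) gives
\[
k_e=\frac{2\dot w}{Lr}-\frac\tau{2rf},\qquad k_r=\dot w-\frac{(r\tau)'}2+\frac{\kappa\tau}4 .
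\]
It follows that
\begin{equation}
\frac{Lr^4}8k_e^2+\frac{r^2}{8f}\tau(4k_r-\tau)=\frac{r^2}{2L}\left(\dot w+\frac{L\tau}{4f}\right)^2-\left(\frac{r^3\tau^2}{8f}\right)' .
\end{equation}
The equation for $\tau$ sets this square to zero. The $n_e^2$ term of (\ref{Lk}) equals $2\lambda r^2\dot y^2/(Lf)$. Eliminating $J$ from $\epsilon(J,\dot\varphi)-\frac12LfG[J]$ gives $G[\dot\varphi]/(2Lf)$, because $\det G=1$.

\emph{Odd terms.} What remains is
\[
\frac{Lr^4}8k_o^2+k_o\,\epsilon(q,\varphi)+\frac{L\lambda r^2}8\left(\frac{n_o^2}f-fc_o^2\right).
\]
The first two terms are the stationary value, with respect to $\chi$, of $\chi k_o-2[\chi-\epsilon(q,\varphi)]^2/(Lr^4)$. For $\ell\ge2$, put $\chi=\lambda X$. The fields $c_o$ and $n_o$ can then be eliminated:
\begin{equation}\label{odd}
c_o=-\frac{4\dot X}{Lr^2f},\qquad n_o=-\frac{4fX'}{Lr^2}.
\end{equation}

Collecting all terms, the quadratic action for $\psi=(y,\varphi_D,\varphi_B,X)$ is
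\begin{equation}\label{I2}
I_2=\frac1{8\pi L}\int dt\,dr\left[\mathcal T(\dot\psi)-\mathcal V(\psi)\right],\qquad\mathcal T(\psi)=\frac1f\left(4\lambda r^2y^2+G[\varphi]+\frac{4\lambda X^2}{r^2}\right),
\end{equation}
\begin{equation}\label{V}
\boxed{\;\mathcal V(\psi)=\lambda f\eta^2+fG[\Phi]+\frac{4\lambda f}{r^2}X'^2+L\Delta w^2+\frac4{r^4}\left[\lambda X-\epsilon(q,\varphi)\right]^2+\frac L{r^2}K[\varphi].\;}
\end{equation}
The master equations are its Euler--Lagrange equations. Since $G>0$ and $\Delta>0$, only the last term of $\mathcal V$ can be negative.

For $\ell=1$, there is a residual gauge transformation $\xi^r=r\xi Y$, $\xi^A=\xi\nabla^AY$. It shifts $y$ by $-\xi/2$ and leaves $\varphi$ unchanged, and we use it to set $y=0$. Variation of $c_o$ and $n_o$ now shows that $\chi$ is constant. This constant labels the slowly rotating solutions \cite{MS}, and we hold it at zero. Equations (\ref{I2}) and (\ref{V}) then hold with $\lambda=0$ and $\psi=\varphi$.

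As a check, consider an electric black hole in a theory of one invariant. Expanding the squares in (\ref{V}) and integrating the cross terms by parts reproduces Eqs.~(26) and (47) of \cite{MS}, whose even variables are proportional to $2\sqrt\lambda\,ry$ and $\sqrt{G_{DD}}\,\varphi_D$. The terms containing $fv^2$, which lead to (\ref{old}), arise only in these integrations by parts.

\subsection{Boundary Conditions and Stability}

For $\Lambda<0$, infinity lies at a finite value of the tortoise coordinate $r_*=\int dr/f$, and a boundary condition is needed. General Robin conditions can destabilize even the Schwarzschild--AdS black hole \cite{AD}, so we specify ours precisely.

By (A) and (\ref{Delta}), $e=O(r^{-2})$ and $\Delta-\lambda=O(r^{-1})$. Thus $f\eta$ and $f\Phi$ equal $-2\partial_{r_*}(ry)$ and $\partial_{r_*}\varphi$ up to bounded multiples of $ry$ and $\varphi$. Perturbations of finite energy therefore have boundary values $(ry,\varphi)$. We choose any linear subspace $W$ of these values and require, at infinity,
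\begin{equation}\label{bc}
(ry,\varphi)\in W,\qquad(-2\lambda f\eta,\;fG\Phi)\perp W,\qquad\frac{fX'}{r^2}=0 .
\end{equation}
For $\ell=1$, only the $\varphi$ entries are present. The last two conditions are the natural boundary conditions of $\int\mathcal V\,dr$.

The choice $W=\{0\}$ gives Dirichlet conditions. If $W$ contains the $ry$ axis, then $f\eta\to0$, and for $\ell\ge2$ this is the condition that the conformal boundary metric be unperturbed, as in \cite{MP}. Indeed, the trace-free angular Einstein equation (Eq.~(35) of \cite{MS}) has no source and reads $n+a=(r^2fc_e)'-r^2\dot n_e/f$ in our gauge. With (\ref{sol}), it gives $n\to(2/L)\lim f\eta$, while $n_e\to0$, and $n_o\to0$ by (\ref{odd}). For an electric black hole, $W=\{\varphi_B=0\}$ in addition makes the boundary a perfect conductor.

Let $\|\psi\|^2=\int\mathcal T(\psi)\,dr$ and $V(\psi)=\int\mathcal V(\psi)\,dr$, with integrals over $r>r_+$. The domain of $V$ consists of the locally $H^1$ functions of finite norm for which the first five terms of (\ref{V}) are integrable and, if $\Lambda<0$, whose boundary values lie in $W$. These five terms form the squared norm of a closed first-order operator. The sixth is bounded by a multiple of $\|\psi\|^2$. So $V$ is closed and bounded below, and it defines a self-adjoint operator $\mathcal A$ \cite{RS}. The master equations are $\ddot\psi=-\mathcal A\psi$, and they conserve the energy
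\begin{equation}
\mathcal E=\|\dot\psi\|^2+V(\psi).
\end{equation}
For $\Lambda<0$ and $T>0$, a quasinormal mode is a nonzero solution $e^{-i\omega t}\psi(r)$ that obeys (\ref{bc}), with $e^{i\omega r_*}\psi$ smooth at $r_+$.

\medskip
\noindent\textbf{Theorem.} \emph{Consider a black hole (\ref{bg}) that satisfies (A), with the boundary conditions (\ref{bc}) if $\Lambda<0$.}

\emph{(i) Suppose that $K\ge0$ for all $r>r_+$. For every $\ell\ge1$ and every compact interval $\mathcal J\subset(r_+,\infty)$, there is a constant $C$ such that all solutions of finite energy obey}
\[
|\psi(t,r)|^2\le C\,\mathcal E\qquad\text{for all $t$ and all $r\in\mathcal J$.}
\]
\emph{If $\Lambda<0$ and $T>0$, every quasinormal frequency has $\mathrm{Im}\,\omega<0$.}

\emph{(ii) Otherwise, $\Gamma^2=\sup_{r>r_+}(-fv_-^2/r^2)$ is positive, and for every sufficiently large $\ell$ there is a growing mode $e^{\sigma t}\psi(r)$ of finite energy. The largest rate $\sigma_\ell$ satisfies $\sigma_\ell\le\Gamma\sqrt L$ and $\sigma_\ell/\sqrt L\to\Gamma$ as $\ell\to\infty$.}

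\medskip
\noindent\emph{Proof of (i).} Every term of (\ref{V}) is non-negative. By (A), we may enlarge $\mathcal J$ so that it contains a compact interval $\mathcal J_0$ on which $K>0$. The first three terms of (\ref{V}) control $\psi'-\mathcal B\psi$ in $L^2(\mathcal J)$, where $\mathcal B(r)$ is a continuous matrix read off from (\ref{abbr}). On $\mathcal J_0$, the last three terms control $\varphi$, $w$ and $\lambda X-\epsilon(q,\varphi)$, and so they control $\psi$ in $L^2(\mathcal J_0)$. Variation of constants gives
\begin{equation}\label{coer}
\sup_{\mathcal J}|\psi|^2\le C\,V(\psi).
\end{equation}
Since $V(\psi)\le\mathcal E$ at all times, the first claim follows.

Now consider a quasinormal mode, and let $\Pi=\frac12\partial\mathcal V/\partial\psi'$. We multiply the radial equation by $\bar\psi$ and integrate by parts. The boundary term $\bar\psi\cdot\Pi$ vanishes at infinity by (\ref{bc}). For the $X$ component, we use here that the equation $(fX'/r^2)'=O((1+|X|)/r^4)$ and (\ref{bc}) make $X$ bounded. There are three cases.

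If $\mathrm{Im}\,\omega>0$, the mode decays at the horizon, so $\omega^2\|\psi\|^2=V(\psi)\ge0$. Then $\omega$ is real, which is a contradiction.

If $\omega=0$, then $\Pi$ vanishes at the horizon, so $V(\psi)=0$. Then $\psi=0$ by (\ref{coer}).

If $\omega$ is real and nonzero, $\mathrm{Im}(\bar\psi\cdot\Pi)$ is independent of $r$, and hence zero. At the horizon it equals $-\omega$ times the positive definite form $f\mathcal T$, evaluated on the ingoing amplitude. This amplitude must therefore vanish, so $(\psi,\Pi)\to0$ as $r_*\to-\infty$. The first-order system for $(\psi,\Pi)$ differs from that of free oscillators by terms that are exponentially small in $r_*$. Gronwall's inequality then gives $\psi=0$.

\medskip
\noindent\emph{Proof of (ii).} We extend the test-function argument of \cite{MS}; the large-$\ell$ rate has also been derived for a particular model in \cite{two}. Dropping the five squares in (\ref{V}) gives $\mathcal A\ge-L\Gamma^2$.

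For the opposite bound, take $y=X=0$ and a fixed $\varphi$ of compact support. On this support $\Delta/L\to1$, so $\eta=w=O(1/L)$, and the five squares stay bounded as $\ell\to\infty$. Hence
\[
\frac{V(\psi)}{\|\psi\|^2}=L\,\frac{\int K[\varphi]\,r^{-2}dr}{\int G[\varphi]\,f^{-1}dr}+O(1).
\]
We concentrate $\varphi$ near a point where $-fv_-^2/r^2$ is close to $\Gamma^2$, along the corresponding eigenvector. This shows that $L^{-1}\inf\mathrm{spec}\,\mathcal A\to-\Gamma^2$.

It remains to show that the negative spectrum consists of eigenvalues. Write $K=K_+-K_-$, with positive and negative parts taken relative to $G$. The matrix $fK_-/r^2$ is bounded, vanishes for large $r$ and tends to zero at $r_+$. The non-negative form obtained from $V$ by replacing $K$ with $K_+$ controls $\psi$ in $H^1_{\rm loc}$, together with $\|\psi\|$. By Rellich's theorem, the $K_-$ term is a relatively compact perturbation of this form. The essential spectrum of $\mathcal A$ therefore lies in $[0,\infty)$ \cite{RS}. For large $\ell$, the bottom of the spectrum is an eigenvalue $-\sigma_\ell^2<0$, and its eigenfunction is the required mode. \hfill$\square$

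\subsection{Applications}

\emph{Causal theories.} Causality requires $0<v_\pm^2\le1$ \cite{SPL,RT1}, which is $0<K\le G$ in matrix form \cite{Guz}. All black holes (\ref{bg}) of a causal theory that satisfy (A) are therefore stable, whatever their mass, charges and pressure. Only the lower bound on $K$ is needed. For instance, the Born--Infeld function $h=(1+x_D^2+x_B^2)^{1/2}-1$ is strictly convex, so all dyonic Born--Infeld--AdS black holes are stable. If the theory is given by a Lagrangian $\mathcal L(E,B)$ on aligned fields, with $h=ED-\mathcal L$, then $K_{DD}=1/\mathcal L_{EE}$ and $\det K=-\mathcal L_{BB}/\mathcal L_{EE}$. The criterion becomes $\mathcal L_{EE}>0$ and $\mathcal L_{BB}\le0$ outside the horizon.

\emph{Other asymptotics.} Equation (\ref{V}) is local. On any exterior with $G>0$ and $K\ge0$, the form $V$ is non-negative on compactly supported perturbations, and the Friedrichs extension of $\mathcal A$ has no growing mode. This needs neither a Maxwell limit nor a sign of $\Lambda$. In this sense the upper bound in (\ref{old}) can always be dropped. In particular, the Dymnikova-type black holes left undecided in \cite{Rom} are mode stable whenever their exterior is hyperbolic.

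\emph{Relation to thermal stability.} By (\ref{hess}), the black hole is stable if and only if the Hessian of $T(r,q,P)$ with respect to the charges is negative semidefinite for all $r\ge r_+$. Dynamical stability thus implies that $M$ is convex in the charges at fixed entropy. It is independent of the sign of $C_P$, as the next example shows in both directions.

\emph{The black hole of \cite{SRH}.} By (\ref{Xi}), this solution is stable if and only if
\begin{equation}
r_+\ge r_c,
\end{equation}
that is, when the maximum of the electric field is not outside the horizon. By section \ref{pt}, this holds for all its black holes with $PQ^2\le1/(48\pi)$. These include the intermediate branch of negative heat capacity and the critical point, so no quasinormal frequency reaches the real axis at the phase transition. On the other hand, the black hole (\ref{ex}) has $T>0$ and $C_P>0$, and the test scalar potential $f(L/r^2+f'/r)$ is positive outside its horizon. It is nevertheless unstable, with growth rates that increase without bound with $\ell$.

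\section{Conclusion}\label{concl}

We reduced the gravitational and electromagnetic perturbations of a nonlinearly charged, spherically symmetric black hole to a self-adjoint system of four fields. Its potential energy is a sum of squares, apart from the Hessian of the electromagnetic energy density. Non-negativity of this Hessian outside the horizon is necessary and sufficient for linear stability. Thus the coupling to gravity creates no instability beyond the one already visible in the local propagation of light. For the solution of \cite{SRH}, the criterion gives an exact threshold that neither the heat capacity nor a test scalar detects.

Our results concern linear perturbations of the exterior, one multipole at a time. We have not proved decay rates, bounds uniform in $\ell$, or bounds on an extremal horizon. In AdS, we have assumed the reflecting conditions (\ref{bc}). For $\ell=1$ these act on the gauge-invariant $\varphi$. With magnetic charge, this can differ from fixing the boundary flux in a prescribed conformal frame, a variant that we have not treated.

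\end{document}
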